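\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\title{A short proof of the averaging theorem for perturbed KdV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $u^\epsilon$ solve the KdV equation on the circle with an analytic perturbation of size $\epsilon$. A theorem of G.~Huang says that, in the presence of an $\epsilon$-quasi-invariant measure, for most initial data the actions of $u^\epsilon$ follow the averaged equation during a time of order $\epsilon^{-1}$, while the angles become equidistributed. We give a short proof. By the Stone--Weierstrass theorem it suffices to average a single monomial in the Birkhoff coordinates, and this takes one integration by parts.
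\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

An averaging theorem for smoothing perturbations of the periodic KdV equation was obtained by Huang in \cite{H13}. In \cite{H15} he extended it to analytic perturbations which admit an $\epsilon$-quasi-invariant measure. The purpose of this note is to give a simpler proof of the latter result. It concerns the equation
\begin{equation}\label{pkdv}
u_t+u_{xxx}-6uu_x=\epsilon f(u(\cdot)),\qquad x\in\mathbb R/\mathbb Z,\qquad \int_0^1u\,dx=0,
\end{equation}
where $0<\epsilon\leqslant\epsilon_0$. Let $H^s$ be the Sobolev space of real periodic functions with zero mean, with the norm $\|\cdot\|_s$. We shall also use the real Banach spaces
\begin{align*}
h^s&=\Big\{v\in\mathbb C^{\infty}:\ |v|_s^2=\sum_{j\geqslant1}(2\pi j)^{2s+1}|v_j|^2<\infty\Big\},\\
h^s_I&=\Big\{I\in\mathbb R^{\infty}:\ |I|^\sim_s=2\sum_{j\geqslant1}(2\pi j)^{2s+1}|I_j|<\infty\Big\},
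\end{align*}
the balls $B_s(M)=\{|v|_s\leqslant M\}$ and the octant $h^s_{I+}=\{I\in h^s_I: I_j\geqslant0\ \forall j\}$. The nonlinear Fourier transform $\Psi:H^s\to h^s$ provides the Birkhoff coordinates $v=\Psi(u)$ for KdV. The actions and the angles are $I_j=\frac12|v_j|^2$ and $\varphi_j=\operatorname{Arg}v_j$ (with $\operatorname{Arg}0=0$), so that $|I(v)|_s^\sim=|v|_s^2$.

The numbers $\zeta_0\geqslant0$, $p\geqslant3$ and $T>0$ are fixed, and we put
\[
\zeta=\min\{\zeta_0,1\},\qquad p_*=p+\zeta/2 .
\]

\noindent{\bf Assumption A.} {\it (i) Each $u_0\in H^p$ is the initial value of exactly one solution $u\in C([0,T\epsilon^{-1}];H^p)$ of \eqref{pkdv}, and $\|u(t)\|_p\leqslant C(T,p,\|u_0\|_p)$ on this interval.

(ii) For some $p'<p$ and all $s\in[p',p]$ the map $f:H^s\to H^{s+\zeta_0}$ is analytic.}
\smallskip

In the slow time $\tau=\epsilon t$ the curve $v^\epsilon(\tau)=\Psi(u(\tau/\epsilon))$ and its actions $I^\epsilon(\tau)$ satisfy
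\begin{equation}\label{veq}
\dot v_j=i\epsilon^{-1}W_j(I)v_j+P_j(v),\qquad
\dot I_j=F_j(v):=\operatorname{Re}\big(\bar v_jP_j(v)\big).
\end{equation}
Here $W_j$ are the KdV frequencies and $P(v)=d\Psi(u)f(u)$. We write $v^\epsilon(\tau)=S^\tau_\epsilon v_0$, where $v_0=v^\epsilon(0)$. Assumption A gives a non-decreasing function $C_1$ such that
\begin{equation}\label{apriori}
|I^\epsilon(\tau)|^\sim_p\leqslant C_1\big(|I^\epsilon(0)|^\sim_p\big),\qquad 0\leqslant\tau\leqslant T.
\end{equation}

The torus $\mathbb T^\infty=(\mathbb R/2\pi\mathbb Z)^\infty$ acts on $h^s$ by the isometries $\Phi_\theta v=(e^{i\theta_j}v_j)_{j\geqslant1}$. The mean of a function $g$ with respect to the Haar measure,
\[
\av g=\int_{\mathbb T^\infty}g(\Phi_\theta v)\,d\theta,
\]
depends only on $I(v)$. The averaged equation is
\begin{equation}\label{aveq}
\dot J=\av F(J),\qquad J(0)=J_0 .
\end{equation}
Its right-hand side is so far defined on the octant. To admit any $J_0\in h^p_I$ we set $\av F(J)=\av F(J^+)$, where $J_j^+=\max\{J_j,0\}$. The only property of this extension that enters the proof of the theorem is the Lipschitz bound of Lemma~\ref{lip}.

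\begin{definition}[\cite{H15}]
A measure $\mu$ on $h^p$ is regular if it vanishes on the zero set of every analytic function $g\not\equiv0$. A regular measure is $\epsilon$-quasi-invariant on $B_p(M)$ if $0<\mu(B_p(M))<\infty$ and, with some $C_0=C_0(T,M)$,
\begin{equation}\label{qi}
e^{-C_0\tau}\mu(A)\leqslant\mu(S^\tau_\epsilon A)\leqslant e^{C_0\tau}\mu(A)
\end{equation}
for all Borel sets $A\subset B_p(M)$, all $\tau\in[0,T]$ and all $\epsilon$.
\end{definition}

The following is Theorem 0.2 of \cite{H15}.

\begin{theorem}\label{main}
Let Assumption A hold, let $M>0$, and let $\mu$ be $\epsilon$-quasi-invariant on $B=B_p(M)$.

(i) Given $\rho>0$ and $q<p_*$, one can find $\delta>0$ and Borel sets $\Gamma^\epsilon\subset B$ with $\lim_{\epsilon\to0}\mu(B\setminus\Gamma^\epsilon)=0$ that have the following property. If $v_0\in\Gamma^\epsilon$, $J_0\in h^p_I$ and $|J_0-I(v_0)|_q^\sim\leqslant\delta$, then the unique solution of \eqref{aveq} satisfies
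\begin{equation}\label{close}
|I^\epsilon(\tau)-J(\tau)|_q^\sim\leqslant\rho,\qquad 0\leqslant\tau\leqslant\min\{T,\mathcal T\},
\end{equation}
where $\mathcal T=\inf\big\{\tau\geqslant0:\ |J(\tau)|_p^\sim\geqslant C_1(|I(v_0)|_p^\sim)+1\big\}$.

(ii) Let $\lambda_\epsilon^{v_0}$ be the image of $T^{-1}d\tau$ under the map $[0,T]\ni\tau\mapsto\varphi(v^\epsilon(\tau))$. As $\epsilon\to0$, the measures $\lambda_\epsilon=\mu(B)^{-1}\int_B\lambda_\epsilon^{v_0}\,d\mu(v_0)$ converge weakly to the Haar measure on $\mathbb T^\infty$.
\end{theorem}

\begin{remark}
1) By a measure we mean a Borel measure which is finite on compact sets. The argument in \cite{H15} tacitly uses more, namely that $\mu$ is finite on a ball containing all trajectories issued from $B$. This holds for the Gaussian and Gibbs-type measures considered there. In that case our proof ends with Section~3. The general case needs one more lemma, given in Section~4.

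2) Only the left inequality in \eqref{qi} is used. In (ii) we shall also see that the individual measures $\lambda_\epsilon^{v_0}$ converge in $\mu$-mean; see \eqref{equi}.
\end{remark}

The proof in \cite{H13,H15}, reviewed in \cite{HK}, adapts the method of Anosov \cite{An,LM}. It truncates $F$ to finitely many modes and cuts the time interval into short pieces. On each piece it compares the solution with an unperturbed one and applies Weyl's theorem, while keeping track of the resonances and of the sets $\{I_j=0\}$, where the equations for the angles are singular. A simplified proof of Anosov's finite-dimensional theorem, due mainly to Dolgopyat, can be found in \cite{Wr}.

We neither subdivide time nor compare flows, and we never differentiate an angle. Instead we show that \emph{every} continuous function on a ball of $h^p$, taken with a weaker topology in which the ball is compact, may be replaced by its mean under the time integral. This property is linear and survives uniform limits, so it is enough to check it for a monomial. There it follows from the one-line identity \eqref{key}. Both assertions of the theorem are quick consequences.

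The ideas combined here are classical. The use of \eqref{qi} to show that little time is spent in a small set is due to Anosov, and for KdV to Huang. Averaging by means of an approximate solution of the homological equation goes back to Kasuga \cite{Ka} and Neishtadt \cite{Ne}; see \cite{LM}. Moving a small divisor off the real axis is familiar from the quantum adiabatic theorem without a gap \cite{Te}. The reduction to monomials imitates Weyl's criterion. Lemma~\ref{lip} is an elementary substitute for \cite[Lemma 4.2]{KPi}, based on the simplest case of Whitney's observation on even functions \cite{Wh}. Lemma~\ref{comp} is the usual Gronwall argument for a measure of non-compactness, cf.\ \cite{De}.

Section~1 lists the facts about KdV that we quote. Section~2 shows that \eqref{aveq} is well posed, and Section~3 proves Theorem~\ref{main}. Section~4 deals with measures which are infinite on large balls. No lemma of \cite{H13,H15} is used.

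\smallskip
\noindent{\bf Agreements.} Analytic means real-analytic. We keep the standing convention of \cite{H15} that the analytic maps involved, in particular $f$, $\Psi^{\pm1}$ and $\Psi-d\Psi(0)$, are uniformly analytic: they have bounded holomorphic extensions to a uniform complex neighbourhood of each ball. What we use is that such a map and each of its derivatives are bounded on balls, a property which is preserved by composition. Constants do not depend on $\epsilon$, $\tau\in[0,T]$ or $v_0\in B$.

\section{Preliminaries on KdV}

\subsection{The nonlinear Fourier transform}
We need the following known properties of the unperturbed equation.

\begin{theorem}\label{kdv}
(i) For $s\geqslant0$ the map $\Psi:H^s\to h^s$ is an analytic diffeomorphism. Its differential $d\Psi(0)$ is a weighted Fourier transform, which maps each $H^s$ isomorphically onto $h^s$.

(ii) The frequencies $W_j$ are real and analytic in a neighbourhood of $h^1_{I+}$ in $h^1_I$. If $u\in H^3$ and $v=\Psi(u)$, then $d\Psi(u)(-u_{xxx}+6uu_x)=(iW_j(I)v_j)_{j\geqslant1}$.

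(iii) At $I=0$ we have $\partial W_j/\partial I_l=-6\delta_{jl}$.

(iv) For $s\geqslant0$ the map $\Psi-d\Psi(0):H^s\to h^{s+1}$ is analytic.
\end{theorem}

For (i) and (ii) see \cite{KP} and \cite[Section 3.3]{HK}. For (iii) see \cite[Corollary 15.2]{KP} or the introduction of \cite{KMMT}. Assertion (iv) is the quasi-linearity theorem of \cite{KST}, in the form stated in \cite[Section 3.3]{HK}. It serves only to gain the $\zeta/2$ derivatives in $p_*$.

Let $k\ne0$ be an integer vector with finitely many non-zero components. By (iii) the function $k\cdot W$ is not constant on the half-axis $I_l\geqslant0$ if $k_l\neq0$. Hence
\begin{equation}\label{nondeg}
v\mapsto k\cdot W(I(v))\ \text{ is analytic on $h^p$ and is not identically zero.}
\end{equation}

\subsection{The perturbed equation}
A solution of \eqref{pkdv} is a $C^1$-curve in $H^0$, so \eqref{veq} follows from Theorem~\ref{kdv}(ii) by the chain rule. Put $r=\max\{p',1\}<p$ and let $s\in[r,p]$. Since
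\[
P(v)=d\Psi(0)f(u)+d\big(\Psi-d\Psi(0)\big)(u)f(u),\qquad u=\Psi^{-1}(v),
\]
the map $P:h^s\to h^{s+\zeta}$ is analytic. By the Cauchy--Schwarz inequality the bilinear map $(v,w)\mapsto(\operatorname{Re}\bar v_jw_j)_{j\geqslant1}$ is bounded from $h^s\times h^{s+\zeta}$ to $h_I^{s+\zeta/2}$. Therefore
\begin{equation}\label{Fan}
F:h^s\to h_I^{s+\zeta/2}\quad\text{is analytic for } r\leqslant s\leqslant p,
\end{equation}
and $F$ and its derivatives are bounded on balls.

Let $R^2=C_1(M^2)+1$. By \eqref{apriori} the trajectories issued from $B$ stay in the ball
\[
K=B_p(R).
\]
We give $K$ the topology of $h^r$. Then $K$ is compact and invariant under the rotations $\Phi_\theta$, and each $F_j$ belongs to $C(K)$.

Finally, the trajectory is a Borel function of $v_0$, so the sets and functions that appear below are measurable. Indeed, for a fixed $\epsilon$ the solutions of \eqref{pkdv} form a closed subset of $C([0,T\epsilon^{-1}];H^p)$. On this set $u\mapsto u(0)$ is a continuous bijection onto $H^p$, and the inverse of a continuous bijection of Polish spaces is Borel \cite[Theorem 15.1]{Ke}.

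\section{The averaged equation}

\begin{lemma}\label{lip}
For $s\in[r,p]$ and $a>0$ there is a constant $L$ such that
\[
|\av F(J)-\av F(J')|^\sim_{s+\zeta/2}\leqslant L|J-J'|_s^\sim\qquad\text{if}\quad |J|_s^\sim,\ |J'|^\sim_s\leqslant a .
\]
\end{lemma}

\begin{proof}
The map $J\mapsto J^+$ increases neither norms nor distances, so we may work in the octant. There $\av F(J)=G(v_J)$, where
\[
v_J=\big(\sqrt{2J_j}\,\big)_{j\geqslant1},\qquad G(v)=\int_{\mathbb T^\infty}F(\Phi_\theta v)\,d\theta .
\]
By \eqref{Fan} the map $G:h^s\to h_I^{s+\zeta/2}$ is $C^2$, and $\|d^2G\|\leqslant 2L$ on $B_s(\sqrt{2a})$ for some $L$.

Suppose first that $J$ and $J'$ have norms at most $2a$ and differ only in the $j$-th component. Let $\gamma(x)$ be the value of $G$ at the point obtained from $v_J$ by replacing its $j$-th component by $x\in\mathbb R$. As $G$ is rotation invariant, $\gamma$ is even. So $\gamma'(0)=0$ and, while the point stays in $B_s(\sqrt{2a})$,
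\[
|\gamma'(x)|^\sim_{s+\zeta/2}\leqslant2L(2\pi j)^{2s+1}|x| .
\]
Integration between $\sqrt{2J_j}$ and $\sqrt{2J'_j}$ gives the required bound.

In general, apply this to consecutive vectors $J^n=(J_1',\dots,J_n',J_{n+1},J_{n+2},\dots)$, $n\geqslant0$. Their norms are at most $2a$, the distances $|J^{n+1}-J^n|^\sim_s$ add up to $|J-J'|_s^\sim$, and $v_{J^n}\to v_{J'}$ in $h^s$.
\end{proof}

By the lemma with $s=p$ and Picard's theorem, \eqref{aveq} has a unique solution in $h_I^p$, which exists as long as it stays bounded. The octant is invariant, since $\av{F_j}(J)=0$ when $J_j\leqslant0$.

\section{Proof of the main theorem}

We normalise $\mu$ so that $\mu(B)=1$, and write $\E$ for the integral over $v_0\in B$ with respect to $\mu$.

\subsection{Averaging of continuous functions}
The first lemma says that typical trajectories spend little time near the zeros of an analytic function. It is the only place where the hypotheses on $\mu$ are used.

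\begin{lemma}\label{small}
If $g:h^p\to\mathbb C$ is analytic and $g\not\equiv0$, then
\[
\Delta_g(\eta):=\sup_\epsilon\ \E\int_0^T\frac{\eta}{\eta+|g(v^\epsilon(\tau))|}\,d\tau\longrightarrow0\qquad\text{as }\eta\to0^+.
\]
\end{lemma}

\begin{proof}
Here we assume that $\mu(K)<\infty$; for the other case see Section~4. For a Borel set $Z\subset K$, apply \eqref{qi} to $A=\{v_0\in B:v^\epsilon(\tau)\in Z\}$. Since $S^\tau_\epsilon A\subset Z$, we get
\begin{equation}\label{law}
\mu\{v_0\in B:\ v^\epsilon(\tau)\in Z\}\leqslant e^{C_0T}\mu(Z).
\end{equation}
Hence
\[
\Delta_g(\eta)\leqslant Te^{C_0T}\int_K\frac{\eta}{\eta+|g|}\,d\mu .
\]
By dominated convergence the integral tends to $\mu(K\cap\{g=0\})$, which is zero because $\mu$ is regular.
\end{proof}

\begin{lemma}\label{aver}
For every $g\in C(K)$,
\begin{equation}\label{avg}
\E\sup_{0\leqslant\tau\leqslant T}\Big|\int_0^\tau\big(g-\av g\big)(v^\epsilon(\sigma))\,d\sigma\Big|\longrightarrow0\qquad\text{as }\epsilon\to0.
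\end{equation}
\end{lemma}

\begin{proof}
The left-hand side is a seminorm in $g$, bounded by $2T\sup_K|g|$. So the functions satisfying \eqref{avg} form a closed linear subspace of $C(K)$. The polynomials in the variables $v_j,\bar v_j$ are dense in $C(K)$ by the Stone--Weierstrass theorem. It therefore suffices to consider a monomial
\[
m(v)=\prod_{j\leqslant n}v_j^{\alpha_j}\bar v_j^{\beta_j}.
\]
With $k=\alpha-\beta$ we have $m(\Phi_\theta v)=e^{ik\cdot\theta}m(v)$. If $k=0$, then $m=\av m$ and \eqref{avg} is trivial.

Let $k\neq0$. Then $\av m=0$. Put $\omega=k\cdot W(I(v))$. Along a trajectory, \eqref{veq} gives
\[
m=O(1),\qquad\dot m=i\epsilon^{-1}\omega m+O(1),\qquad\dot\omega=O(1).
\]
The last bound holds because $\dot I=F(v)$ is bounded in $h^1_I$, and $d(k\cdot W)$ is bounded on the compact set $I(K)\subset h^1_{I+}$. Let $0<\eta\leqslant1$. Since $\omega$ is real, $|\eta-i\omega|\geqslant\frac12(\eta+|\omega|)$, and differentiation of the quotient shows that
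\begin{equation}\label{key}
m=\frac{\eta\,m}{\eta-i\omega}-\epsilon\,\frac{d}{d\tau}\Big(\frac{m}{\eta-i\omega}\Big)+O(\epsilon\eta^{-2}).
\end{equation}
Integrating in time, we find that the left-hand side of \eqref{avg} for $g=m$ is at most
\[
C\Delta_\omega(\eta)+C\epsilon\eta^{-2},
\]
with $C$ independent of $\eta$. Let $\epsilon\to0$ and then $\eta\to0$, using \eqref{nondeg} and Lemma~\ref{small}.
\end{proof}

\subsection{Proof of assertion (i)}
Put
\[
Y^\epsilon(\tau)=\int_0^\tau\big[F(v^\epsilon(\sigma))-\av F(I^\epsilon(\sigma))\big]d\sigma,\qquad
y^\epsilon=\sup_{0\leqslant\tau\leqslant T}|Y^\epsilon(\tau)|_q^\sim .
\]
By \eqref{Fan} we have $|Y^\epsilon(\tau)|^\sim_{p_*}\leqslant C$. So for every $N$,
\[
y^\epsilon\leqslant2\sum_{j\leqslant N}(2\pi j)^{2q+1}\sup_{0\leqslant\tau\leqslant T}|Y_j^\epsilon(\tau)|+CN^{-2(p_*-q)} .
\]
Applying Lemma~\ref{aver} to $F_1,\dots,F_N$ and then letting $N\to\infty$, we obtain $\E y^\epsilon\to0$.

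We shall choose $\delta\leqslant\rho$, so \eqref{close} is trivial if $\mathcal T=0$. Let $\mathcal T>0$. Then for $\tau\leqslant\min\{T,\mathcal T\}$ both $I^\epsilon(\tau)$ and $J(\tau)$ lie in the ball $\{|J|^\sim_p\leqslant R^2\}$.

Assume first that $q\geqslant r$. The number $s=\min\{q,p\}$ satisfies $s\leqslant q\leqslant s+\zeta/2$. So by Lemma~\ref{lip}, on this ball $\av F$ is Lipschitz for the norm $|\cdot|_q^\sim$, with some constant $L$. Set
\[
\delta=\tfrac12\rho e^{-LT},\qquad\Gamma^\epsilon=\{v_0\in B:\ y^\epsilon\leqslant\delta\}.
\]
Then $\mu(B\setminus\Gamma^\epsilon)\leqslant\delta^{-1}\E y^\epsilon\to0$. The difference $D=I^\epsilon-J$ satisfies
\[
D(\tau)=D(0)+Y^\epsilon(\tau)+\int_0^\tau\big[\av F(I^\epsilon)-\av F(J)\big]d\sigma .
\]
If $v_0\in\Gamma^\epsilon$ and $|D(0)|^\sim_q\leqslant\delta$, then $D$ is continuous in $h_I^q$ and
\[
|D(\tau)|^\sim_q\leqslant2\delta+L\int_0^\tau|D(\sigma)|_q^\sim\,d\sigma .
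\]
Gronwall's lemma gives \eqref{close}.

Now let $q<r$. By H\"older's inequality,
\[
|D(0)|_r^\sim\leqslant\big(|D(0)|^\sim_q\big)^\kappa(2R^2)^{1-\kappa},\qquad\kappa=\frac{p-r}{p-q}.
\]
So for $\delta$ small enough the case $q=r$ applies, with the same sets $\Gamma^\epsilon$. It yields $|D(\tau)|^\sim_q\leqslant|D(\tau)|^\sim_r\leqslant\rho$.\qed

\subsection{Proof of assertion (ii)}
It is enough to show that for every $\psi\in C(\mathbb T^\infty)$,
\begin{equation}\label{equi}
\E\,\Big|\frac1T\int_0^T\psi\big(\varphi(v^\epsilon(\tau))\big)d\tau-\int_{\mathbb T^\infty}\psi\,d\varphi\Big|\longrightarrow0\qquad\text{as }\epsilon\to0 .
\end{equation}
Trigonometric polynomials are dense in $C(\mathbb T^\infty)$, so we may take $\psi=e^{ik\cdot\varphi}$ with $k\ne0$. Let $m$ be a monomial with $\alpha-\beta=k$, so that $m=|m|e^{ik\cdot\varphi}$. The function $g=m/(\eta+|m|)$ belongs to $C(K)$ and satisfies
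\[
\av g=0,\qquad|e^{ik\cdot\varphi}-g|=\frac{\eta}{\eta+|m|}.
\]
By Lemma~\ref{aver} the upper limit of the left-hand side of \eqref{equi} is at most $T^{-1}\Delta_m(\eta)$. This tends to zero with $\eta$ by Lemma~\ref{small}.\qed

\section{On measures which are infinite on large balls}

It remains to prove Lemma~\ref{small} when $\mu(K)=\infty$. For this we replace $K$ by a set which is compact in the norm of $h^p$.

\begin{lemma}\label{comp}
If $Q\subset B$ is compact in $h^p$, then so is the closure $K_Q$ of the set
$\{S^\tau_\epsilon v_0:\ v_0\in Q,\ 0\leqslant\tau\leqslant T,\ 0<\epsilon\leqslant\epsilon_0\}$.
\end{lemma}

\begin{proof}
Let $\Pi_N$ be the projection onto the first $N$ components, and $\Pi_N^\perp=1-\Pi_N$. Denote by $d_N(\tau)$ the supremum of $|\Pi_N^\perp S_\epsilon^\sigma v_0|_p$ over $v_0\in Q$, $\sigma\leqslant\tau$ and all $\epsilon$. These functions are bounded by $R$ and decrease to a limit $d(\tau)$ as $N\to\infty$. As $K_Q$ is bounded, it suffices to show that $d(T)=0$.

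Since the $W_j$ are real, variation of constants in \eqref{veq} gives
\[
|\Pi_N^\perp v^\epsilon(\tau)|_p\leqslant|\Pi_N^\perp v_0|_p+\int_0^\tau|\Pi_N^\perp P(v^\epsilon(\sigma))|_p\,d\sigma .
\]
Let $L$ be a Lipschitz constant of $P$ on $K$ for the norm $|\cdot|_p$. Comparing $P(v)$ with $P(\Pi_nv)$, we get for every $n$
\[
d_N(\tau)\leqslant d_N(0)+T\sup_{v\in K}|\Pi_N^\perp P(\Pi_nv)|_p+L\int_0^\tau d_n(\sigma)\,d\sigma .
\]
The first two terms on the right tend to zero as $N\to\infty$, because $Q$ and $P(\Pi_nK)$ are compact in $h^p$. Letting then $n\to\infty$, we obtain $d(\tau)\leqslant L\int_0^\tau d(\sigma)\,d\sigma$. Hence $d\equiv0$.
\end{proof}

A finite Borel measure on a Polish space is tight. So for any $\nu>0$ there is a set $Q\subset B$, compact in $h^p$, with $\mu(B\setminus Q)\leqslant\nu$. Treating $v_0\in Q$ by \eqref{law} and $v_0\in B\setminus Q$ trivially, we find
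\[
\Delta_g(\eta)\leqslant T\nu+Te^{C_0T}\int_{K_Q}\frac{\eta}{\eta+|g|}\,d\mu .
\]
By Lemma~\ref{comp} we have $\mu(K_Q)<\infty$, so the integral tends to zero with $\eta$ as before. Since $\nu$ is arbitrary, Lemma~\ref{small} follows, and with it Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{An} D.~V. Anosov, \emph{Averaging in systems of ordinary differential equations with rapidly oscillating solutions}, Izv. Akad. Nauk SSSR Ser. Mat. 24 (1960), 721--742.

\bibitem{De} K. Deimling, \emph{Ordinary Differential Equations in Banach Spaces}, Lecture Notes in Math. 596, Springer, 1977.

\bibitem{H13} G. Huang, \emph{An averaging theorem for a perturbed KdV equation}, Nonlinearity 26 (2013), 1599--1621.

\bibitem{H15} G. Huang, \emph{On long time dynamics of perturbed KdV equations}, J. Dyn. Control Syst. 21 (2015), 379--400. We refer to the version arXiv:1310.5462.

\bibitem{HK} G. Huang and S. Kuksin, \emph{The KdV equation under periodic boundary conditions and its perturbations}, Nonlinearity 27 (2014). We refer to the version arXiv:1309.1597.

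\bibitem{KMMT} T. Kappeler, A. Maspero, J.-C. Molnar and P. Topalov, \emph{On the convexity of the KdV Hamiltonian}, Comm. Math. Phys. 346 (2016); arXiv:1502.05857.

\bibitem{KP} T. Kappeler and J. P\"oschel, \emph{KdV \& KAM}, Springer, 2003.

\bibitem{KST} T. Kappeler, B. Schaad and P. Topalov, \emph{Qualitative features of periodic solutions of KdV}, Comm. Partial Differential Equations 38 (2013); arXiv:1110.0455.

\bibitem{Ka} T. Kasuga, \emph{On the adiabatic theorem for the Hamiltonian system of differential equations in the classical mechanics I--III}, Proc. Japan Acad. 37 (1961), 366--382.

\bibitem{Ke} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KPi} S. Kuksin and A. Piatnitski, \emph{Khasminskii--Whitham averaging for randomly perturbed KdV equation}, J. Math. Pures Appl. 89 (2008), 400--428.

\bibitem{LM} P. Lochak and C. Meunier, \emph{Multiphase Averaging for Classical Systems}, Springer, 1988.

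\bibitem{Ne} A.~I. Neishtadt, \emph{Averaging in multifrequency systems II}, Soviet Phys. Dokl. 21 (1976), 80--82.

\bibitem{Te} S. Teufel, \emph{A note on the adiabatic theorem without gap condition}, Lett. Math. Phys. 58 (2001), 261--266.

\bibitem{Wh} H. Whitney, \emph{Differentiable even functions}, Duke Math. J. 10 (1943), 159--160.

\bibitem{Wr} P. Wright, \emph{Rigorous Results for the Periodic Oscillation of an Adiabatic Piston}, Ph.D. thesis, New York University, 2007; arXiv:0704.0698.

\end{thebibliography}
\end{document}
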